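# Singular fractional diffusion: classification of finite-mass solutions and type II extinction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t+(-\Delta)^s\Phi(u)=0$ in $\mathbb R^N$ for a general increasing nonlinearity with $\Phi(0+)=-\infty$. We give a necessary and sufficient condition for the existence of bounded integrable solutions. We prove that a solution is determined by its initial datum and its total mass as a function of time, and that every rate of mass loss at or above an explicit threshold occurs. For the critical equation $u_t+(-\Delta)^{1/2}\log u=0$ on the line, the maximal solution vanishes exactly at $T=\|u_0\|_1/\pi$. For compactly supported data we determine this singularity. It has time scale $(T-t)^2$, the solution has size $\exp(-(2T+o(1))/(T-t))$, and the profile is a soliton given by the Riemann map onto a loop of the Archimedean spiral.

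## 1. Introduction

We consider nonnegative integrable solutions of
$$u_t+L\Phi(u)=0\quad\text{in }\mathbb R^N,\qquad L=(-\Delta)^s,\quad 0<s<1. \tag{1.1}$$
Throughout, $\Phi:(0,\infty)\to\mathbb R$ is strictly increasing and locally Lipschitz, and $\Phi(0):=\Phi(0+)=-\infty$. The model cases are $\Phi=-u^{-n}$ with $n>0$, and $\Phi=\log u$, which counts as $n=0$.

### Previous results

Vázquez [V] constructed a maximal, mass-conserving solution in the model cases with $N=1$, $s>1/2$ and $0\le n<2s-1$, and found its large-time behaviour. For the critical equation
$$u_t+(-\Delta)^{1/2}\log u=0\quad\text{in }\mathbb R \tag{1.2}$$
he gave the explicit solutions $2r(T-t)/(r^2+x^2)$ and deduced short-time existence for data lying above one of them. Bonforte, Segatti and Vázquez [BSV] proved instantaneous extinction in all other model cases, and for some further $\Phi$ by comparison.

Three of the problems posed in [V, §13] are the existence of non-maximal solutions, the behaviour of solutions of (1.2), and the treatment of general $\Phi$. To my knowledge they have remained open.

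Much more is known for the Laplacian. Solutions with flux at infinity were constructed in [ERV, RV] on the line, and in [DP1] for the planar Ricci flow $u_t=\Delta\log u$. King [K] predicted that maximal planar solutions have a type II singularity modelled on the cigar soliton. Daskalopoulos and del Pino [DP2] treated the radial case, and Daskalopoulos and Šešum [DS] the general case. The proof in [DS] uses the curvature estimates of [DH], the Hamilton–Yau Harnack inequality and the classification of eternal Ricci flows. I know of no counterpart of these tools for (1.2).

### Main results

Write $\langle x\rangle=(1+|x|^2)^{1/2}$. Let $\eta$ be the probability density proportional to $\langle x\rangle^{-N-2s}$, and let $L^1_\eta=L^1(\eta\,dx)$.

**Definition.** A *solution on $[0,T)$* is a function $u\ge0$ such that, for every $T'<T$,
$$u\in C([0,T'];L^1)\cap L^\infty(\mathbb R^N\times(0,T')),\qquad \Phi(u)\in L^1(0,T';L^1_\eta),$$
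and (1.1) holds in distributions. Its *mass function* is $M(t)=\int u(x,t)\,dx$.

If $N\le 2s$, that is, $N=1$ and $s\ge1/2$, let $a$ be the potential kernel, normalized by $-La=\delta_0$:
$$a(x)=c_s|x|^{2s-1}\quad(s>\tfrac12,\ c_s>0),\qquad a(x)=\tfrac1\pi\log|x|\quad(s=\tfrac12).$$
With $\inf\emptyset=\infty$, define
$$\lambda_*=\inf\Big\{\lambda>0:\int^\infty\Phi^{-1}(-\lambda a(x))\,dx<\infty\Big\}.$$
If $N>2s$, set $\lambda_*=\infty$.

**Theorem A (classification).**

1. If $\lambda_*=\infty$, there is no solution on any time interval. If $\lambda_*<\infty$, every solution satisfies $M(t_1)-M(t_2)\ge\lambda_*(t_2-t_1)$ for $t_1<t_2$.
2. Two solutions with the same initial datum and the same mass function coincide.
3. Let $0\le u_0\in L^1\cap L^\infty$ and $f\in L^1_{\rm loc}[0,T)$, with $f\ge\lambda_*$ and $M(t):=\|u_0\|_1-\int_0^tf>0$ on $[0,T)$. There is a solution $S[u_0,f]$ with datum $u_0$ and mass function $M$. Moreover,
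$$\int\big(S[u_0,f]-S[\tilde u_0,\tilde f]\big)_+(x,t)\,dx\le\int(u_0-\tilde u_0)_+\,dx+\int_0^t(\tilde f-f)_+. \tag{1.3}$$
4. Every solution with datum $u_0$ lies below the *maximal solution* $S[u_0,\lambda_*]$, whose lifespan is $\|u_0\|_1/\lambda_*\in(0,\infty]$.

The layer-cake formula makes the threshold explicit in dimension one.

- For $s>1/2$, we have $\lambda_*=0$ if $\int_0^1|\Phi|^{1/(2s-1)}<\infty$, and $\lambda_*=\infty$ otherwise.
- For $s=1/2$, we have $\lambda_*=\inf\{\lambda>0:\int_0^1e^{-\pi\Phi/\lambda}<\infty\}$. For (1.2) this gives $\lambda_*=\pi$.

This recovers the ranges of exponents in [V, BSV]. The explicit solutions of (1.2) lose mass at rate $2\pi$, so the maximal solutions with the same data live twice as long. Part 2 has no analogue for the Laplacian on the line, where there are two independent fluxes [RV].

Parts 1–3 put the solutions with locally absolutely continuous mass in bijection with the admissible pairs $(u_0,f)$. Parts 1, 2 and 4 do not assume absolute continuity, but we do not determine which singular mass functions occur. Unbounded data are discussed in Remark 4.1.

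To state the second theorem, let $\Omega$ be the convex domain bounded by the loop $\{\theta e^{i\theta}:|\theta|\le\pi/2\}$. Let $g$ be the conformal map of the upper half-plane onto $\Omega$ with $g(0)=0$, $g'(0)=1$ and $g(\infty)=i\pi/2$. Put
$$F(x)=|g(x)/x|,\qquad U(x,\tau)=e^{-\tau}F(e^{-\tau}x).$$
Lemma 5.1 shows that $U$ solves (1.2) for all $\tau\in\mathbb R$ and that $F(x)\sim\pi/(2|x|)$ at infinity.

**Theorem B (extinction).** Let $u_0\ge0$ be bounded, compactly supported and not identically zero. Let $u$ be the maximal solution of (1.2), and set
$$T=\frac{\|u_0\|_1}{\pi},\qquad A(t)=\|u(t)\|_\infty,\qquad \beta(t)=\frac{2T}{(T-t)^2}.$$
The following hold as $t\uparrow T$.

1. *(Rate.)* $(T-t)\log A(t)\to-2T$.
2. *(Inner region.)* In $L^\infty(\mathbb R)$, uniformly for $\tau$ in bounded sets,
$$\frac1{A(t)}\,u\Big(\frac{x}{A(t)\beta(t)},\ t+\frac\tau{\beta(t)}\Big)\longrightarrow U(x,\tau).$$
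3. *(Outer region.)* For every $\xi>2T$, we have $|x|\log^2|x|\;u(x,t)\to\pi T$ uniformly on $\{(T-t)\log|x|\ge\xi\}$.

Geometrically, $u^{-1}(-\Delta)^{1/2}\log u$ is the boundary curvature of a flat conformal metric on the half-plane. Thus (1.2) is a noncompact, unnormalized version of the flow studied by Brendle [B], and $U$ plays the role of the cigar. The singularity is of type II in the sense that its time scale $1/\beta$ is much shorter than $T-t$.

**Methods.** Uniqueness is proved for the time-integrated equation, as in Pierre [P]. We test it against a weighted equilibrium measure, which replaces the contact set in the Aleksandrov–Bakelman–Pucci argument (compare [GS]). For Theorem B, a dyadic iteration in the mass shows that the tail of the solution persists up to a moving front. The blow-up limit is then identified by $L^1$ dissipation, in the spirit of Osher and Ralston [OR]. No result of [V] or [BSV] is used in the proofs of the two theorems.

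## 2. Potentials and the minimal loss of mass

Adding a constant to $\Phi$ changes neither (1.1) nor $\lambda_*$, so assume $\Phi(1)=0$. Put $\Psi=\Phi^{-1}$, extended by $+\infty$ above the range of $\Phi$. We use the following Liouville theorem [F]: *if $h\in L^1_\eta$ and $Lh=0$ in distributions, then $h$ is affine.*

Let $N=1$ and $s\ge1/2$. Write $J(x)=c|x|^{-1-2s}$ for the kernel of $L$. The function $\eta_r=r^{-1}\eta(\cdot/r)$ is the Poisson kernel of the extension in [CS], and $a*\eta_r(x)=a(\sqrt{x^2+r^2})$. Set
$$b(x)=1+a(\langle x\rangle),\qquad \kappa(x)=a(\langle x\rangle)-a(x).$$
Then
$$1\le b\in L^1_\eta,\qquad Lb=-\eta,\qquad |b(x)-b(y)|\le b(x-y),\qquad 0\le\kappa\in L^1.$$
For a finite signed measure $z$, define
$$\mathcal Az(x)=\int\big(a(x-y)-a(\langle y\rangle)\big)\,dz(y)=\int\big(b(x-y)-b(y)\big)\,dz(y)-\kappa*z(x). \tag{2.1}$$
By Fubini's theorem, $\mathcal Az\in L^1_\eta$ and $-L\mathcal Az=z$.

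If $z\in L^1\cap L^\infty$, then $\mathcal Az$ is continuous, and dominated convergence gives
$$\mathcal Az(x)/b(x)\to\textstyle\int z\qquad\text{as }|x|\to\infty. \tag{2.2}$$
This limit is uniform on sets of $z$ that are compact in $L^1$ and bounded in $L^\infty$. We also have
$$\eta_r*\mathcal Az-\mathcal Az=r^{2s-1}\kappa(\cdot/r)*z. \tag{2.3}$$

**Proof of Theorem A(1).** Let $P=\int_{t_1}^{t_2}\Phi(u)\,dt$ and $z=u(t_2)-u(t_1)$, so that $-LP=z$. Choose $C_0\ge0$ with $\Phi(u)\le C_0$ for $t\le t_2$.

If $N>2s$, the Riesz potential of $z$ is bounded. By Liouville's theorem, $P$ is the sum of a bounded function and an affine function. Since $P$ is bounded above, it is bounded. Apply Chebyshev's inequality to $C_0-\Phi(u(x,\cdot))$. It gives $c>0$ such that, for a.e. $x$, we have $u(x,t)\ge c$ for at least half of the times $t\in(t_1,t_2)$. This contradicts integrability.

If $N\le2s$, the same argument and $\mathcal Az=o(|x|)$ give
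$$\int_{t_1}^{t_2}\Phi(u)\,dt=\mathcal A\big(u(t_2)-u(t_1)\big)+\text{const}. \tag{2.4}$$
Put $\bar f=(M(t_1)-M(t_2))/(t_2-t_1)$. By (2.2), the time average of $C_0-\Phi(u(x,\cdot))\ge0$ is $(\bar f+o(1))a(x)$ as $|x|\to\infty$. In particular $\bar f\ge0$.

Let $\lambda>\bar f$. By Chebyshev's inequality, for large $|x|$ we have $u(x,t)\ge\Psi(-\lambda a(x))$ for a fraction of times that is bounded below independently of $x$. Hence $\Psi(-\lambda a)$ is integrable at infinity, and $\lambda_*\le\lambda$. ∎

From now on $N=1$, $s\ge1/2$ and $\lambda_*<\infty$.

## 3. Uniqueness

**Lemma 3.1.** Let $u_1,u_2$ be solutions with the same datum. Suppose that $M_1\le M_2+\varepsilon$ on $[0,T']$, where $\varepsilon>0$. Put $W(t)=\int_0^t(\Phi(u_1)-\Phi(u_2))$. For every bounded, compactly supported probability density $\phi_0$ and every $t\le T'$,
$$\int W(t)\phi_0\,dx\le C(\phi_0)\,\varepsilon+3\int_0^t\!\!\int\big(\Phi(u_2+3\varepsilon\eta)-\Phi(u_2)\big)\eta\,dx\,dt'. \tag{3.1}$$

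*Proof.* Let $z=u_1-u_2$. By (2.4), $W(t)=\mathcal Az(t)+c(t)$. Fix $K\ge\|\phi_0\|_\infty$ with $\varepsilon K>\|z\|_\infty+3\varepsilon\|\eta\|_\infty$. For a compactly supported probability density $\phi\le K$, set
$$y=W(t)-3\varepsilon b+\varepsilon\,a*\phi=\mathcal Ah+\text{const},\qquad h=z(t)-3\varepsilon\eta+\varepsilon\phi .$$
We have $a*\phi(x)-a*\phi(0)\le b(x)+K\|\kappa\|_1$. By (2.2) and $\int z\le\varepsilon$, there is therefore an $R$, independent of $t$ and $\phi$, such that $y(x)<y(0)$ for $|x|\ge R$. Enlarge $R$ so that $I=[-R,R]$ contains the support of $\phi_0$.

Let $\mathcal C$ be the set of probability densities $\phi\le K$ supported in $I$. Define
$$E(t)=\max_{\phi\in\mathcal C}\Big\{\int(W(t)-3\varepsilon b)\phi+\frac\varepsilon2\int\phi\,(a*\phi)\Big\}.$$
The maximum is attained, because $\mathcal C$ is weakly compact in $L^2(I)$ and the kernel $a(x-x')$ lies in $L^2(I\times I)$.

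A maximizer $\phi$ also maximizes the linear functional $\phi'\mapsto\int y\phi'$ on $\mathcal C$, where $y$ is formed with $\phi$. So there is a level $y_0$ such that $\phi=K$ on $I\cap\{y>y_0\}$ and $\phi=0$ on $\{y<y_0\}$.

The continuous function $y$ attains its maximum over $\mathbb R$ in the interior of $I$. At every maximum point $x_0$, (2.3) gives
$$\big(\kappa(\cdot/r)*h\big)(x_0)\le0\qquad\text{for all }r>0. \tag{3.2}$$
If $\max y>y_0$, then $\phi=K$ near $x_0$, so $h$ is bounded below by a positive constant near $x_0$. This contradicts (3.2) for small $r$. Hence almost every point of $\{\phi>0\}$ is a maximum point of $y$. Letting $r\to0$ in (3.2) at Lebesgue points of $h$ gives
$$z(t)+\varepsilon\phi\le3\varepsilon\eta\qquad\text{a.e. on }\{\phi>0\}. \tag{3.3}$$

Since $|E(t)-E(t')|\le K\|W(t)-W(t')\|_{L^1(I)}$, the function $E$ is absolutely continuous. Using a maximizer $\phi$ at time $t$ as a competitor at earlier times, we obtain for a.e. $t$
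$$E'(t)\le\int\big(\Phi(u_1)-\Phi(u_2)\big)\phi .$$
Where the integrand is positive, both $z$ and $\phi$ are positive. There (3.3) gives $\phi\le3\eta$ and $u_1\le u_2+3\varepsilon\eta$. Therefore
$$E'\le3\int\big(\Phi(u_2+3\varepsilon\eta)-\Phi(u_2)\big)\eta.$$
Finally, $E(0)\le0$ because $a(x-x')\le b(x)+b(x')$, and $E(t)\ge\int W(t)\phi_0-C(\phi_0)\varepsilon$. ∎

**Proof of Theorem A(2).** The right side of (3.1) tends to $0$ with $\varepsilon$, by dominated convergence. Thus $M_1\le M_2$ implies $W\le0$. If $M_1=M_2$, then $W=0$ by symmetry, and $u_1-u_2=-LW=0$. ∎

## 4. Existence and maximality

**Proof of Theorem A(3).** We work on $[0,T']$ with $T'<T$.

*Step 1: an approximation with a distant sink.* On $I_R=[-R,R]$ let
$$L_Rv(x)=\int_{I_R}(v(x)-v(y))J_R(x-y)\,dy,\qquad J_R=\min(J,k_R).$$
If $k_R\to\infty$ with $R$ fixed, then $L_Rb+\eta$ converges in $L^1(I_R)$ to
$$\int_{|y|>R}(b(y)-b(x))J(x-y)\,dy\ge0.$$
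Indeed, $C_R(1+\int_{R-|x|}^{2R}r^{-2s}dr)$ is an integrable majorant. Also $\int_{I_R}L_Rb=0$. We can therefore choose $k_R\ge R$ so that
$$L_Rb=g_R-\eta+e_R,\qquad \|e_R\|_{L^1(I_R)}\to0\quad(R\to\infty), \tag{4.1}$$
where $g_R$ is an even continuous probability density on $I_R$.

For $v\in C^2\cap L^1_\eta$, we have $L_Rv\to Lv$ locally uniformly. In particular $g_R\to0$ in $L^1_{\rm loc}$. For $\zeta\in C_c^\infty$ and large $R$, we have $|L_R\zeta|\le C\eta$.

For continuous $f\ge0$ and a positive continuous datum, consider the ordinary differential equation in $C(I_R)$
$$u_t=-L_R\Phi(u)-f(t)g_R. \tag{4.2}$$
The mass decreases at rate $f$, and $\max u$ does not increase. While the mass is bounded away from zero, there is $\delta>0$ with $|\{u\ge\delta\}|\ge\delta$. The right side of (4.2) is then positive at a minimum point whenever $\min u$ is small enough. So the solution exists and stays positive as long as its mass is positive. We extend it by zero outside $I_R$.

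By the symmetry of $J_R$,
$$\int_{\{v>0\}}L_Rv=\iint_{\{v(x)>0\ge v(y)\}}(v(x)-v(y))J_R(x-y)\,dx\,dy\ge0. \tag{4.3}$$
Taking $v=\Phi(u)-\Phi(\tilde u)$ proves (1.3) for solutions of (4.2).

*Step 2: compactness for regular data.* Call an admissible pair $(u_0,f)$ *regular* if $f\in C^1[0,T']$, $\min f>\lambda_*$, and $\Phi(u_0)=\chi-f(0)b$ with $\chi\in C_c^\infty$. Regular pairs are dense among admissible pairs in $L^1(\mathbb R)\times L^1(0,T')$.

For a regular pair, $u_t(0)=-L_R\chi+f(0)(e_R-\eta)$ is bounded in $L^1$. Applying (1.3) to time translates gives $\|u_t(t)\|_1\le C$, uniformly in $t$ and in large $R$. Hence $\|L_R\Phi(u)\|_1\le C$. Multiplying by $h=\arctan\Phi(u)$ gives
$$\iint|h(x)-h(y)|^2J_R(x-y)\,dx\,dy\le C.$$
For each $\delta>0$ and all large $R$, the bounded function $h$ is therefore within $C\delta^s$, in $L^2_{\rm loc}$, of its moving average over intervals of length $\delta$. Since $u$ is a uniformly continuous function of $h$, the functions $u(t)$ are precompact in $L^1_{\rm loc}$ along any sequence $R\to\infty$.

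To control the tails, let $\lambda=\min f$ and $Z=\Psi(\max\chi-\lambda b)$. Then $u_0\le Z$, and $Z$ is integrable near infinity because $\lambda>\lambda_*$. With $v=\Phi(u)-\max\chi+\lambda b$, (4.1) and (4.3) give
$$\frac d{dt}\int(u-Z)_+=\int_{\{v>0\}}\big(-L_Rv+(\lambda-f)g_R-\lambda\eta+\lambda e_R\big)\le\lambda\|e_R\|_1 .$$
By the Arzelà–Ascoli theorem, a subsequence converges in $C([0,T'];L^1(\mathbb R))$.

*Step 3: general data.* By a diagonal argument, fix $R_j\to\infty$ along which this convergence holds for every rational $T'$ and a countable dense set of regular pairs.

Let $(u_0,f)$ be admissible. Let $u_j$ solve (4.2) on $I_{R_j}$, with uniformly bounded data tending to $u_0$ in $L^1$ and with $f_j\to f$ in $L^1$. By (1.3) for (4.2), the $u_j$ converge in $C([0,T'];L^1)$. The limit $u=S[u_0,f]$ does not depend on the approximating data. It is bounded, has mass function $M$, and satisfies (1.3).

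*Step 4: convergence of $\Phi(u_j)$.* The functions $u_j(t)$ form a precompact set in $L^1$ with masses bounded below. So there is $\delta>0$ such that $\{|y|\le1/\delta:u_j(y,t)\ge\delta\}$ has measure at least $\delta$, for all $t$ and all large $j$.

For $k\ge k_0$, with $k_0$ large, the function $v_k=-kb-\Phi(u_j)$ is nonpositive on this set. Writing $R=R_j$, we get from (4.3)
$$\int_{\{v_k>0\}}L_Rv_k\ge c\int_{I_R}(v_k)_+\eta .$$
On the other hand,
$$\frac d{dt}\int_{I_R}(\Psi(-kb)-u_j)_+=\int_{\{v_k>0\}}\big(-L_Rv_k+(f_j-k)g_R+k\eta-ke_R\big).$$
Put $n_j(k)=\iint_{\{v_k>0\}}\eta\,dx\,dt\le T'$. Integration in time yields
$$c\iint(v_k)_+\eta\le\int\Psi(-kb)+\int_0^{T'}(f_j-k)_++k\,n_j(k)+kT'\|e_R\|_1. \tag{4.4}$$
Taking $k=k_0$ and using $b\ge1$ gives $\int_{k_0}^\infty n_j(k)\,dk\le C$. So for every large $K$ and every $j$, some $k\in[K,K^2]$ satisfies $k\,n_j(k)\le C/\log K$. Using this $k$ in (4.4) gives
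$$\lim_{K\to\infty}\limsup_{j\to\infty}\int_0^{T'}\!\!\int_{I_{R_j}}\big(-K^2b-\Phi(u_j)\big)_+\eta=0.$$
The truncations $\max(\Phi(u_j),-K^2b)$ converge by dominated convergence. Together with Fatou's lemma, this proves that $\Phi(u)\in L^1(0,T';L^1_\eta)$ and that $\Phi(u_j)1_{I_{R_j}}\to\Phi(u)$ in that space. Testing (4.2) with a compactly supported smooth function and letting $j\to\infty$ gives (1.1). ∎

**Proof of Theorem A(4).** Let $u$ be any solution. Its mass is positive for a.e. $t$, hence for all $t<T$ by part 1. Extend the nonincreasing function $G(t)=M(t)+\lambda_*t$ by $G(0)$ for $t<0$, and put
$$M_j(t)=j\int_{t-1/j}^tG-\lambda_*t.$$
Then $M_j\ge M$, $M_j(0)=M(0)$, $-M_j'\ge\lambda_*$, and $M_j\to M$ locally uniformly. By (1.3), $u^j=S[u_0,-M_j']$ lies below $\bar u=S[u_0,\lambda_*]$.

Let $W_j=\int_0^t(\Phi(u^j)-\Phi(u))$. Lemma 3.1 for the pair $(u,u^j)$ gives $W_j\ge0$. For the pair $(u^j,u)$ it then gives $W_j(t)\to0$ in $L^1_{\rm loc}$. Since $W_j\le\int_0^t(\Phi(\bar u)-\Phi(u))$, the convergence holds in $L^1_\eta$. Thus $u^j(t)-u(t)=-LW_j(t)\to0$ in distributions, and $u\le\bar u$. The statement on the lifespan follows from parts 1 and 3. ∎

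**Remark 4.1.** Suppose that $\Phi(r)\le C(1+r)$, as in the model cases. Then Steps 3 and 4 give a distributional solution for every nonzero $u_0\in L^1_+$. In those steps, boundedness was needed only to control $\Phi(u_j)_+$, which now converges because $u_j$ does.

If $u\in C([0,T);L^1)$ has the same datum and mass function, and is a solution on each $[t_0,T)$ with $t_0>0$, then $u$ equals this solution. To see this, apply part 2 and (1.3) from time $t_0$ and let $t_0\to0$. In particular, conservation of mass characterizes the solutions of [V] in this class.

## 5. The critical equation: first properties

From now on $s=1/2$ and $\Phi=\log$. Recall that $L$ is minus the vertical derivative of the Poisson extension.

**Lemma 5.1.** The function $F$ is positive, even and real analytic, with $F(0)=1$ and $L\log F=(xF)'$. Hence $U$ solves (1.2). Moreover, $0\le\pi/2-|x|F(x)\le C|x|^{-\delta}$ for some $\delta>0$.

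*Proof.* The boundary of $\Omega$ is an analytic arc except for one corner at $i\pi/2$. By Schwarz reflection, $g(x)=\theta(x)e^{i\theta(x)}$ for an increasing analytic diffeomorphism $\theta:\mathbb R\to(-\pi/2,\pi/2)$. By symmetry, $\theta$ is odd. Thus $F=\theta/x$.

The holomorphic function $G(z)=\log(g(z)/z)$ has boundary values $\log F+i\theta$. Since $\operatorname{Re}G+\log|z+i|$ is bounded, $\operatorname{Re}G$ is the Poisson extension of $\log F$. The Cauchy–Riemann equations give $L\log F=\theta'=(xF)'$.

The last assertion holds because a conformal map of the disc onto a bounded convex domain is Hölder continuous up to the boundary. ∎

Let $u=S[u_0,\pi]$ be as in Theorem B, so that $M(t)=\pi(T-t)$. The theorem is invariant under $u\mapsto ru(rx,t)$. We may therefore assume that $u_0$ is supported in $[-1,1]$. Constants may depend on $u_0$.

**Lemma 5.2.** The function $u/t$ is nonincreasing in $t$. For each $t$, the function $u(\cdot,t)$ is nonincreasing on $(1,\infty)$ and nondecreasing on $(-\infty,-1)$. In particular $|x|u\le C$.

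*Proof.* The first claim is the argument of Bénilan and Crandall [BC]. For $\lambda>1$, Theorem A gives $\lambda u(x,t/\lambda)=S[\lambda u_0,\pi]\ge u$.

The second is Aleksandrov's reflection argument. If $v$ is odd and $x>0$, then
$$L_Rv(x)=\int_0^R(v(x)-v(y))\big(J_R(x-y)-J_R(x+y)\big)dy+2v(x)\int_0^RJ_R(x+y)\,dy .$$
The first kernel is symmetric and nonnegative, so $\int_{\{x>0,\,v>0\}}L_Rv\ge0$. Take $v(x)=\log u_j(x)-\log u_j(-x)$ and recall that $g_R$ is even. It follows that the inequality $u(x)\le u(-x)$ for $x>0$ is preserved by (4.2), and hence by $S$.

By uniqueness, $S$ commutes with translations and reflections. Reflecting about every point $c$ with $|c|\ge1$ proves the claim. ∎

We need a Kato inequality that retains its dissipation term. For $\zeta\ge0$ put
$$\mathcal D_\zeta(q)=\iint\zeta(x)\,1_{\{q(x)<0\}}\,q_+(y)\,J(x-y)\,dx\,dy .$$

**Lemma 5.3.** Let $0\le t_1<t_2<T$. Let $V>0$ be smooth on $\mathbb R\times[t_1,t_2]$, with $|\log V|\le Cb$. Suppose that $V_t+L\log V\ge0$ wherever $V\le\|u_0\|_\infty$. Then, for $q=\log(u/V)$ and $0\le\zeta\in C_c^\infty$,
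$$\Big[\int(u-V)_+\zeta\,dx\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\mathcal D_\zeta(q)\,dt\le-\int_{t_1}^{t_2}\!\!\int q_+\,L\zeta\,dx\,dt. \tag{5.1}$$

*Proof.* Take approximations $u_j\le\|u_0\|_\infty$ as in Section 4, and put $q_j=\log(u_j/V)$. On the support of $\zeta$,
$$\partial_t(u_j-V)_+\le-1_{\{q_j>0\}}L_Rq_j+o(1)\le-L_R(q_j)_+-1_{\{q_j<0\}}\int_{I_R}(q_j)_+(y)J_R(\cdot-y)\,dy+o(1),$$
with $o(1)$ uniform. Multiply by $\zeta$ and integrate. Then pass to the limit using Step 4, and Fatou's lemma for the dissipation. ∎

Define $w_\pm(\rho,t)=e^\rho u(\pm e^\rho,t)$.

**Lemma 5.4.** We have $\rho^2w_\pm\le C$ for $\rho\ge1$. As $\rho\to\infty$, we have $\rho^2w_\pm(\rho,t)\le\pi t+o(1)$ uniformly in $t\in(0,T)$.

*Proof.* For $r\ge e$ let
$$H(x)=\frac{\pi}{|x|\big(\log^2(|x|/r)+\pi^2/4\big)} .$$
The Poisson extension of $\log H$ is
$$\log\pi-\log|z|-2\log\Big|\frac{z+ir}{z-ir}\,\log\frac z{ir}\Big| ,$$
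since this function is harmonic, has the right boundary values, and grows at most logarithmically at $0$ and $\infty$. Differentiating it gives
$$L\log H=-H+\frac{4r}{r^2+x^2}\qquad(x\ne0).$$
Also $L\log(r^2+x^2)=-2r/(r^2+x^2)$. Hence, for $\varepsilon,\delta\in(0,1)$,
$$V=(t+\varepsilon)\,H(x)\,\frac{r^2+x^2}{(1+x^2)^{1-\delta}}$$
satisfies $V_t+L\log V\ge0$ for $x\ne0$.

On $[-1,1]$ we have $V\ge c\varepsilon r^2/\log^2r$, which exceeds $2\|u_0\|_\infty$ if $r=r(\varepsilon)$ is large. Near $x=0$, replace $H$ by a smaller smooth function while keeping $V>\|u_0\|_\infty$ there. This can only increase $L\log V$ elsewhere, so Lemma 5.3 applies.

Since $|x|u\le C$ and $|x|V\to\infty$, the function $q_+$ is bounded and has bounded support. Letting $\zeta$ tend to $1$ by dilation gives $u\le V$. Now let $\delta\to0$. As $\varepsilon$ is arbitrary, both claims follow. ∎

## 6. The tail persists up to a moving front

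In this section $2T/3\le t<T$ and $\rho\ge1$. Constants are independent of $t$ and $\rho$.

### 6.1 An averaged profile

By Lemma 5.2 and dominated convergence, $t\mapsto\log u(t)$ is continuous with values in $L^1_\eta$. Hence, as $h\downarrow0$, the quotients $(u(t+h)-u(t))/h$ converge in distributions to $\sigma_t:=-L\log u(t)$. These quotients are at most $u(t)/t$ and have integral $-\pi$. So $u$ is Lipschitz in time with values in $L^1$, and $\sigma_t$ is a measure with
$$\sigma_t\le\frac{u(t)}t,\qquad \sigma_t(\mathbb R)\ge-\pi,\qquad \sigma_t^+(\mathbb R)\le\frac{\pi(T-t)}t,\qquad \sigma_t^-(\mathbb R)\le\frac{3\pi}2. \tag{6.1}$$
By Liouville's theorem, $\log u(t)=\mathcal A\sigma_t+c(t)$. The measure $\sigma_t$ has no atoms, because $u$ is bounded above. Define
$$\ell(\rho,t)=\rho+c(t)+\frac1\pi\int\log\frac{\max(e^\rho,|y|)}{\langle y\rangle}\,d\sigma_t(y),$$
$$p=\partial_\rho\ell=1+\frac1\pi\sigma_t(\{|y|<e^\rho\}),\qquad m(\rho,t)=\int_{|x|<e^\rho}u(x,t)\,dx,\qquad \mu=\rho^2m.$$
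In the variable $\rho$, the function $p$ is continuous and of bounded variation, and $|p|\le3$. We have
$$\partial_\rho m=w_++w_-,\qquad \partial_tm=-\pi(1-p),\qquad \partial_\rho p\le\frac{w_++w_-}{\pi t}, \tag{6.2}$$
where the last relation is an inequality between measures.

Let $d_\pm=\log w_\pm-\ell$ and $\mathcal K(r)=-\log(1-e^{-|r|})\in L^1(\mathbb R)$. Subtracting the two integral representations gives
$$|d_\pm(\rho,t)|\le\frac1\pi\int\mathcal K(\rho-\log|y|)\,d|\sigma_t|(y),\qquad\text{so}\quad\int_{\mathbb R}|d_\pm|\,d\rho\le C. \tag{6.3}$$
By Lemma 5.2, $d_\pm-4\rho$ is nonincreasing for $\rho>0$. Therefore
$$|d_\pm(\rho,t)|\le2h+\frac1h\int_{\rho-h}^{\rho+h}|d_\pm|\qquad(0<h\le1). \tag{6.4}$$
Together with Lemma 5.4, this gives
$$C^{-1}e^\ell\le w_\pm\le Ce^\ell,\qquad e^\ell\le C\rho^{-2}. \tag{6.5}$$

We also need to bound the mass near the origin:
$$m(1,t)\le Ce^{\ell(1,t)/2}. \tag{6.6}$$
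For $|x|\le e$, the representation of $\log u$ gives
$$\log u(x,t)\le\ell(1,t)+C+\frac1\pi\int\log\frac{2\max(e,|y|)}{|x-y|}\,d\sigma_t^-(y).$$
Since $\sigma_t^-(\mathbb R)/(2\pi)\le3/4$, Jensen's inequality, used as in Brezis and Merle [BM], yields $\int_{-e}^e u^{1/2}\le Ce^{\ell(1,t)/2}$. As $u$ is bounded, (6.6) follows.

**Lemma 6.1.** We have $-C/\rho\le p\le C/\rho+C/\mu$.

*Proof.* By (6.1) and Lemma 5.4,
$$p\ge-\frac1{\pi t}\int_{|y|>e^\rho}u\ge-\frac C\rho.$$

By (6.2) and (6.5), $\partial_\rho p\le C_1e^\ell$. So $p^2-2C_1e^\ell$ is nonincreasing on intervals where $p>0$. Let $p_0=p(\rho,t)>0$. If $p_0^2\le4C_1e^{\ell(\rho,t)}$, then $p_0\le C/\rho$.

Otherwise, the monotonicity and the continuity of $p$ imply $p\ge p_0/2$ on all of $[1,\rho]$. Then (6.5) and (6.6) give
$$m(\rho,t)\le\frac{C}{\rho^2p_0}+\frac C\rho e^{-p_0(\rho-1)/4}\le\frac{C}{\rho^2p_0},$$
that is, $p_0\le C/\mu$. ∎

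Put $\Theta=\rho^2e^\ell$.

**Lemma 6.2.** For fixed $t$, we have $\Theta(\rho,t)\to\pi t$ as $\rho\to\infty$.

*Proof.* By (6.3) and (6.4), $d_\pm\to0$. So Lemma 5.4 gives the upper bound.

Let $B>2/(\pi t)$. For large $\rho$, (6.2) gives $\partial_\rho p\le Be^\ell$. Thus $p^2-2Be^\ell$ is nondecreasing on each component of $\{p<0\}$. At the right endpoint of such a component, $p$ tends to $0$; if the endpoint is infinite, this follows from Lemma 6.1. Hence $-p\le\sqrt{2B}\,e^{\ell/2}$ for large $\rho$, that is, $\partial_\rho e^{-\ell/2}\le\sqrt{B/2}$. So $\liminf\Theta\ge2/B$. ∎

### 6.2 Propagation to the extinction time

By Lemma 6.1 there are $\mu_0,\rho_0\ge1$ such that $|p|\le1/2$ whenever $\mu\ge\mu_0/2$ and $\rho\ge\rho_0$. Integrate (6.2) backward in time. If $\rho\ge\rho_0$ and $\mu(\rho,t)\ge\mu_0$, we obtain
$$m(\rho,t')\ge m(\rho,t)+(t-t')\qquad\text{for }2T/3\le t'\le t. \tag{6.7}$$

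The next lemma is the main estimate. It says that $\Theta(\rho,\cdot)$ hardly changes until almost all the mass in $\{|x|<e^\rho\}$ has left.

**Lemma 6.3.** If $\rho\ge\rho_0$, $\mu(\rho,t)\ge\mu_0$ and $2T/3\le t_0\le t$, then
$$|\Theta(\rho,t)-\Theta(\rho,t_0)|\le C\mu(\rho,t)^{-1/2}+C(T-t_0)^{1/2}.$$

*Proof.* First let $I$ be a time interval of length at most $\nu/\rho^2$ on which $\mu(\rho,\cdot)\ge\nu$. Put $K=\sqrt\nu$. Since $\mu$ increases with $\rho$, Lemma 6.1 gives
$$|p|\le P:=C(1/\nu+1/\rho)\qquad\text{on }[\rho,\rho+K]\times I.$$
By (6.3) and (6.5), for $t'\in I$,
$$G(t'):=\rho^2\big(m(\rho+K,t')-m(\rho,t')\big)=2\rho^2\int_\rho^{\rho+K}e^\ell+O(1)=2K\Theta(\rho,t')+O(1+K^2P).$$
By (6.2), $|G'|\le2\pi\rho^2P$. Therefore
$$\operatorname*{osc}_I\Theta(\rho,\cdot)\le C\,\frac{1+\nu P}{K}\le C\Big(\frac1{\sqrt\nu}+\frac{\sqrt\nu}\rho\Big).$$

Now put $\nu_j=2^j\mu(\rho,t)$ and $t^j=t-(\nu_j-\nu_0)/\rho^2$. By (6.7), the estimate applies with $\nu=\nu_j$ on $[\max(t^{j+1},t_0),t^j]$, for every $j\ge0$ with $t^j>t_0$. For these $j$,
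$$\nu_j\le\mu(\rho,t^j)\le\pi\rho^2(T-t_0).$$
Summing the two geometric series proves the lemma. ∎

Fix $\mu_1\ge\mu_0$ so large that $C\mu_1^{-1/2}\le\pi T/4$, with $C$ from Lemma 6.3. For $t$ near $T$, define the *front* $X=X(t)$ by $\mu(X,t)=\mu_1$. Since $m\le M(t)$, we have $X\to\infty$ as $t\to T$.

**Proposition 6.4.** There are $c,C>0$ and $\gamma\in(0,1)$ such that the following hold for $t$ near $T$. All $o(1)$ terms are uniform as $t\to T$.

- **(a)** $(T-t)X(t)\to2T$.
- **(b)** $\rho^2w_\pm\ge c$ for $\rho\ge X$. Moreover, $\rho^2w_\pm\to\pi T$ as $t\to T$ and $\rho-X\to\infty$.
- **(c)** $|p(X+K,t)|\le CK^{-3/2}+o(1)$ for $K\ge1$.
- **(d)** $w_\pm\le CX^{-2}e^{\gamma(\rho-X)}$ for $\rho\ge1$, and $m(1,t)\le Ce^{-\gamma X/2}$.
- **(e)** $0\le X(t)-X(t')\le CX(t)^2(t-t')$ for $t'<t$, both near $T$.

*Proof.* Combine Lemmas 6.2 and 6.3, with $t_0$ arbitrarily close to $T$. For $\rho\ge X$ this gives $|\Theta-\pi T|\le C\mu^{-1/2}+o(1)$, and in particular $\Theta\ge\pi T/2$. By (6.5), the first part of (b) follows. Integrating it gives
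$$\mu(\rho,t)\ge\mu_1+c(\rho-X),\qquad |\Theta-\pi T|\le C(1+\rho-X)^{-1/2}+o(1)\qquad(\rho\ge X). \tag{6.8}$$

(a) By (6.3), (6.5) and (6.8),
$$\pi(T-t)=2\int_X^\infty\Theta\,\rho^{-2}d\rho+O(X^{-2})=\frac{2\pi T+o(1)}X .$$

(b) For fixed $K$,
$$|\sigma_t|\big(\{|\log|y|-\rho|\le K\}\big)\le\pi|p(\rho+K,t)-p(\rho-K,t)|+2\sigma_t^+(\mathbb R).$$
The right side tends to $0$ as $t\to T$ and $\rho-X\to\infty$, by (6.1), (6.8) and Lemma 6.1. So $d_\pm\to0$ by (6.3) and (6.4). Now use (6.8).

(c) By (6.1),
$$p(\rho',t)\ge p(\rho,t)-o(1)\qquad\text{for }\rho'<\rho. \tag{6.9}$$
Hence, by (6.8),
$$p(X+K,t)\le\frac2K\big(\ell(X+K,t)-\ell(X+K/2,t)\big)+o(1)\le CK^{-3/2}+o(1).$$
Lemma 6.1 gives the lower bound.

(d) We have $\int_1^Xe^\ell\le C\mu_1X^{-2}$ and $e^{\ell(X,t)}\ge\pi T/(2X^2)$. So, for a fixed large $K$, there is a point of $[X-K,X]$ where $\ell\le\ell(X,t)-1$. Then $p\ge1/K$ somewhere in that interval. By (6.9), $p\ge\gamma:=1/(2K)$ on $[1,X-K]$. Now apply (6.5) and (6.6).

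(e) By (6.7) and (6.2),
$$\mu_1\le\mu(X(t),t')\le\mu_1+CX(t)^2(t-t').$$
Compare this with the first inequality of (6.8) at time $t'$. ∎

Parts (a) and (b) prove Theorem B(3).

## 7. Convergence to the soliton

Let $t_k\to T$. Put $X_k=X(t_k)$, $\beta_k=\beta(t_k)$ and
$$u_k(x,\tau)=\beta_ke^{X_k}\,u\big(e^{X_k}x,\ t_k+\tau/\beta_k\big),\qquad Y_k(\tau)=X(t_k+\tau/\beta_k)-X_k .$$
Each $u_k$ solves (1.2). Letters (a)–(e) refer to Proposition 6.4. By (a), $X_k^2/\beta_k\to2T$.

**Step 1: compactness.** By (e), after passing to a subsequence, $Y_k\to Y$ locally uniformly. Call $\{|x|\le e^{1-X_k}\}$ the *core*. For $\tau$ in a bounded set and large $k$, (d) and Lemma 5.4 give
$$u_k\le C\min(|x|^{\gamma-1},|x|^{-1})\quad\text{outside the core}, \tag{7.1}$$
$$\int_{\rm core}u_k\,dx\le e^{-\gamma X_k/4},\qquad u_k\le e^{2X_k}. \tag{7.2}$$
The $u_k$ are monotone on each side of the core. They are also uniformly Lipschitz in $\tau$ with values in $L^1$. So a subsequence converges to some $v$ in $C_{\rm loc}(\mathbb R;L^1_{\rm loc}(\mathbb R))$ and almost everywhere.

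The limit is nonincreasing in $|x|$ on each half-line. By Lemma 5.4, (d) and (b), with constants independent of $\tau$,
$$|x|v\le\min\Big(\frac\pi2,\ C|x|^\gamma e^{-\gamma Y(\tau)}\Big),\qquad |x|v\to\frac\pi2\quad\text{as }\log|x|-Y(\tau)\to\infty. \tag{7.3}$$

**Step 2: the mass of the limit.** Let $\hat m(\rho,\tau)=\int_{|x|<e^\rho}v\,dx$. Then $\hat m(Y(\tau),\tau)=\mu_1/(2T)$. For $\tau'<\tau$, (6.7) gives
$$\hat m(Y(\tau),\tau')\ge\mu_1/(2T)+\tau-\tau'.$$
Since $0\le\partial_\rho\hat m\le\pi$, it follows that
$$Y(\tau)-Y(\tau')\ge(\tau-\tau')/\pi. \tag{7.4}$$

Set $D(\rho,\tau)=\hat m(\rho,\tau)-\pi(\rho-\tau)$. For $\rho\ge Y(\tau)+2$, combine (6.2), (c) and (7.4) to obtain
$$|D(\rho,\tau)-D(\rho,\tau')|\le C\int_{\tau'}^\tau(\rho-Y(\tau''))^{-3/2}d\tau''\le C(\rho-Y(\tau))^{-1/2}.$$
Since $Y(\tau)\to-\infty$ as $\tau\to-\infty$, the function $D(\rho,\cdot)$ has a limit at $-\infty$. By (7.3), this limit is a constant $m_0$ independent of $\rho$. Hence
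$$|D(\rho,\tau)-m_0|\le C(\rho-Y(\tau))^{-1/2}\qquad(\rho\ge Y(\tau)+2). \tag{7.5}$$
Taking $\rho=Y(\tau)+2$ shows that $Y(\tau)-\tau$ is bounded on $\mathbb R$.

Let $v^\tau(x)=e^\tau v(e^\tau x,\tau)$. By (7.3) and (7.5), uniformly in $\tau\in\mathbb R$ and for large $R$,
$$v^\tau\le\min\Big(\frac\pi{2|x|},\,C|x|^{\gamma-1}\Big),\qquad \int_{|x|>R}\Big(\frac\pi{2|x|}-v^\tau\Big)dx\le\frac C{\sqrt{\log R}}. \tag{7.6}$$
Also $\int_{|x|<R}v^\tau-\pi\log R\to m_0$ as $R\to\infty$.

For $F_\alpha(x)=\alpha F(\alpha x)$, the corresponding limit exists by Lemma 5.1 and equals $\pi\log\alpha$ plus a constant. Choose $\alpha>0$ so that it equals $m_0$. Then
$$\int(v^\tau-F_\alpha)\,dx=0\qquad\text{for every }\tau. \tag{7.7}$$
By (7.6) and monotonicity, the family $\{v^\tau-F_\alpha\}_{\tau\in\mathbb R}$ is precompact in $L^1(\mathbb R)$.

**Step 3: the limit is a soliton.** Let $U_\alpha(x,\tau)=e^{-\tau}F_\alpha(e^{-\tau}x)$. By scaling, (5.1) holds for the pair $(u_k,U_\alpha)$.

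Outside the core, $(\log(u_k/U_\alpha))_+\le C+\log_+(1/|x|)$ for bounded $\tau$. The integral of this function over the core tends to $0$ by (7.2). So (5.1) holds for $(v,U_\alpha)$, by dominated convergence and Fatou's lemma.

For $q=\log(v/U_\alpha)$, the function $q_+$ tends to $0$ as $|x|\to\infty$, because $|x|v\le\pi/2$. Take $\zeta=1$ near $0$, replace $\zeta$ by $\zeta(\cdot/R)$, and let $R\to\infty$. The right side of (5.1) becomes $-\iint q_+(Rx,\tau)L\zeta(x)\,dx\,d\tau$, which tends to $0$.

Put $\mathcal N(\tau)=\int(v^\tau-F_\alpha)_+$. Since $\mathcal D_1$ is invariant under dilations, we obtain
$$\mathcal N(\tau_2)+\int_{\tau_1}^{\tau_2}\mathcal D_1\big(\log(v^\tau/F_\alpha)\big)\,d\tau\le\mathcal N(\tau_1)\qquad(\tau_1<\tau_2).$$
As $\mathcal N$ is bounded, the dissipation tends to $0$ along some sequence $\tau_j\to-\infty$. Along a subsequence, $v^{\tau_j}-F_\alpha$ converges in $L^1$ and almost everywhere to a function $v^*-F_\alpha$. By Fatou's lemma, $\mathcal D_1(\log(v^*/F_\alpha))=0$.

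Since $J>0$ everywhere, one of the sets $\{v^*<F_\alpha\}$ and $\{v^*>F_\alpha\}$ is null. By (7.7), $v^*=F_\alpha$. Thus $\mathcal N(\tau_j)\to0$. As $\mathcal N$ is nonincreasing, it vanishes identically, and (7.7) gives
$$v=U_\alpha .$$
In particular, $F$ is nonincreasing in $|x|$, so $\max F=1$.

**Step 4: uniform convergence.** Fix $\tau_1<\tau_2$. By (2.4),
$$Q_k:=\int_{\tau_1}^{\tau_2}\log u_k\,d\tau=\mathcal Az_k+\mathcal Az_k'+c_k,$$
where $z_k$ and $z_k'$ are the parts of $u_k(\tau_2)-u_k(\tau_1)$ outside and inside the core.

By (7.1), $z_k$ is bounded in $L^r$ for some $r\in(1,\infty)$. For the conjugate exponent $r'$, we have $\|a(\cdot+h)-a\|_{r'}=C|h|^{1/r'}$. So the functions $\mathcal Az_k$ are uniformly Hölder continuous.

By (7.2), $\mathcal Az_k'\to0$ locally uniformly. To see this, split the convolution $\kappa*z_k'$ in (2.1) at distance $e^{-3X_k}$.

By (b), monotonicity and (7.1), the $u_k$ are bounded above and away from zero on compact subsets of $\{x\ne0\}$. Hence $Q_k\to\int_{\tau_1}^{\tau_2}\log U_\alpha\,d\tau$ in $L^1_{\rm loc}(\mathbb R\setminus\{0\})$. By the preceding two paragraphs, this convergence is locally uniform on $\mathbb R$.

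The monotonicity of $u/t$ gives, for $\tau_1<\tau_2\le\tau\le\tau_3<\tau_4$,
$$\frac1{\tau_4-\tau_3}\int_{\tau_3}^{\tau_4}\log u_k-o(1)\le\log u_k(\cdot,\tau)\le\frac1{\tau_2-\tau_1}\int_{\tau_1}^{\tau_2}\log u_k+o(1).$$
Taking the $\tau_i$ from a fine finite grid shows that $u_k\to U_\alpha$ locally uniformly in $(x,\tau)$. By (7.1), the convergence is uniform in $x\in\mathbb R$.

**Conclusion.** We now have
$$\alpha_k:=\beta_ke^{X_k}A(t_k)=\|u_k(0)\|_\infty\to\alpha.$$
Thus $\log A(t_k)=-X_k-\log\beta_k+O(1)$, and (a) gives Theorem B(1) along the subsequence. The rescaled function in Theorem B(2) is $\alpha_k^{-1}u_k(x/\alpha_k,\tau)$, which converges to $U$. Every sequence $t_k\to T$ has a subsequence with these same limits, so Theorem B follows. ∎

## References

- [B] S. Brendle, *A family of curvature flows on surfaces with boundary*, Math. Z. 241 (2002).
- [BC] P. Bénilan, M. G. Crandall, *Regularizing effects of homogeneous evolution equations*, in Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981.
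- [BM] H. Brezis, F. Merle, *Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions*, Comm. PDE 16 (1991).
- [BSV] M. Bonforte, A. Segatti, J. L. Vázquez, *Non-existence and instantaneous extinction of solutions for singular nonlinear fractional diffusion equations*, arXiv:1505.03167.
- [CS] L. Caffarelli, L. Silvestre, *An extension problem related to the fractional Laplacian*, Comm. PDE 32 (2007).
- [DH] P. Daskalopoulos, R. Hamilton, *Geometric estimates for the logarithmic fast diffusion equation*, Comm. Anal. Geom. 12 (2004).
- [DP1] P. Daskalopoulos, M. del Pino, *On a singular diffusion equation*, Comm. Anal. Geom. 3 (1995).
- [DP2] P. Daskalopoulos, M. del Pino, *Type II collapsing of maximal solutions to the Ricci flow in $\mathbb R^2$*, Ann. Inst. H. Poincaré Anal. Non Linéaire 24 (2007).
- [DS] P. Daskalopoulos, N. Šešum, *Type II extinction profile of maximal solutions to the Ricci flow in $\mathbb R^2$*, arXiv:math/0606288.
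- [ERV] J. R. Esteban, A. Rodríguez, J. L. Vázquez, *A nonlinear heat equation with singular diffusivity*, Comm. PDE 13 (1988).
- [F] M. M. Fall, *Entire $s$-harmonic functions are affine*, Proc. Amer. Math. Soc. 144 (2016).
- [GS] N. Guillen, R. Schwab, *Aleksandrov–Bakelman–Pucci type estimates for integro-differential equations*, Arch. Ration. Mech. Anal. 206 (2012).
- [K] J. R. King, *Self-similar behaviour for the equation of fast nonlinear diffusion*, Phil. Trans. Roy. Soc. London A 343 (1993).
- [OR] S. Osher, J. Ralston, *$L^1$ stability of travelling waves with applications to convective porous media flow*, Comm. Pure Appl. Math. 35 (1982).
- [P] M. Pierre, *Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure*, Nonlinear Anal. 6 (1982).
- [RV] A. Rodríguez, J. L. Vázquez, *A well-posed problem in singular Fickian diffusion*, Arch. Ration. Mech. Anal. 110 (1990).
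- [V] J. L. Vázquez, *Existence of maximal solutions for some very singular nonlinear fractional diffusion equations in 1D*, arXiv:1505.04902.
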